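# A short proof of the Eremenko–Hayman bound for the length of a lemniscate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a monic polynomial of degree $n$. We prove that the curve $\{|p|=1\}$ has length at most $4\pi n/\log 5<7.81\,n$. This implies the main theorem of Eremenko and Hayman. The proof integrates the elementary bound for spherical length over spheres centred at the zeros of $p$, and applies the inequality of arithmetic and geometric means. It uses no potential theory, covering lemma or extremal polynomial.

## 1. The result and earlier work

For a monic polynomial $p$ of degree $n\ge1$, let
$$E=\{z\in\mathbb C:|p(z)|=1\},$$
and write $|E|$ for its length. Let $\alpha_0$ be the supremum of the perimeters of the convex hulls of compact connected sets of logarithmic capacity $1$. Pommerenke showed that $\alpha_0<9.173$ (see [EH, Lemma 7]). The main theorem of Eremenko and Hayman [EH, Theorem 1] is that $|E|\le\alpha_0n$, and hence $|E|<9.173\,n$. We prove the following.

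**Theorem.** *For every monic polynomial of degree $n\geq 1$,*
$$|E|\le\frac{4\pi}{\log 5}\,n<7.81\,n .$$

This contains the Eremenko–Hayman theorem at full strength, because $\alpha_0\ge8$. Indeed, for $0<t<1$ the ellipse with semi-axes $1+t$ and $1-t$ has capacity $1$ and perimeter greater than $4(1+t)$.

**Known bounds.** Erdős, Herzog and Piranian [EHP] conjectured that $z^n-1$ maximises $|E|$. The principal upper bounds are listed below; see [T] and [Z] for the history.

| Bound | Source |
|---|---|
| $4\pi n$ | Dolzhenko [Do] |
| $8\pi e\,n$ | Borwein [B] |
| $\alpha_0 n<9.173\,n$ | Eremenko and Hayman [EH] |
| $2\pi n$ | Danchenko [Da] |
| $2\pi(n-1+\sqrt n)$, and $2n+O(n^{7/8})$ | Fryntov and Nazarov [FN] |
| $\pi n+O(\sqrt{n\log n})$ | Kosukhin [K] |
| the conjecture, for large $n$ | Tao [T] |
| the conjecture, for all $n$ (computer-assisted preprint) | Zhang [Z] |

**What is new.** The contribution is the proof; the constant is not a record. The lemma in Section 2 is known. It is the polynomial case of [EH, Theorem 2], which follows Borwein's use of the Poincaré–Crofton formula. We prove it from scratch, including the integral geometry.

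Borwein passed from spherical to Euclidean length by Cartan's covering lemma, and obtained the constant $8\pi e\approx68.3$. Section 3 replaces that step by a three-line computation which gives a constant below $8$. To my knowledge this computation is new.

## 2. Spherical length

If $p(z)=(z-c)^n$, then $E$ is a unit circle and the theorem is clear. **Assume from now on that $p$ is not of this form.**

Away from the finitely many zeros of $p'$, the set $E$ is a smooth curve. We do not need to know in advance that its length is finite.

**Lemma.** *For every $a\in\mathbb C$ and $r>0$,*
$$\int_E\frac{2r\,|dz|}{r^2+|z-a|^2}\le 2\pi n. \tag{1}$$

*Proof.* First, every circle $\{c+\rho w:|w|=1\}$ meets $E$ in at most $2n$ points. To see this, put
$$q(w)=p(c+\rho w)=\sum_{k=0}^n q_kw^k,\qquad q^*(w)=\sum_{k=0}^n\overline{q_k}\,w^{n-k}.$$
For $|w|=1$ we have $q(w)q^*(w)=w^n|q(w)|^2$. So the intersection points give roots of the polynomial $qq^*-w^n$, which has degree at most $2n$. This polynomial is not zero, since otherwise $q$ would divide $w^n$, forcing $p(z)=(z-c)^n$.

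Now map the plane to the unit sphere by $z\mapsto (z-a)/r$ followed by inverse stereographic projection. The left side of (1) is the length of the image $\Gamma$ of $E$. Great circles that miss the north pole correspond to circles in the plane. Hence a uniformly random great circle almost surely meets $\Gamma$ in at most $2n$ points.

Take finitely many non-overlapping arcs of $\Gamma$, and let $\delta_k$ be the spherical distance between the endpoints of the $k$-th arc. A random great circle separates these endpoints with probability $\delta_k/\pi$, because its pole must lie in one of two lunes of angle $\delta_k$. When it separates them, it meets the interior of that arc. Taking expectations gives
$$\sum_k\frac{\delta_k}{\pi}\le 2n.$$
The length of $\Gamma$ is the supremum of the sums $\sum_k\delta_k$, so it is at most $2\pi n$. $\square$

## 3. Proof of the theorem

Write $p(z)=\prod_{j=1}^n(z-a_j)$. For $z\in E$, the distances $t_j=|z-a_j|$ have product $1$. By the inequality of arithmetic and geometric means,
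$$t_j^2+4=t_j^2+1+1+1+1\ge5\,t_j^{2/5}.$$
Hence, at every point $z\in E$,
$$\sum_{j=1}^n\int_0^2\frac{2r\,dr}{r^2+|z-a_j|^2}
=\log\prod_{j=1}^n\frac{t_j^2+4}{t_j^2}\ \ge\ n\log5 .$$
Integrate this over $E$. The integrands are positive, so we may exchange the order of integration and apply (1):
$$|E|\,n\log 5\ \le\ \sum_{j=1}^n\int_0^2\!\!\int_E\frac{2r\,|dz|}{r^2+|z-a_j|^2}\,dr\ \le\ n\cdot2\cdot2\pi n .$$
Thus $|E|\le 4\pi n/\log5$, and $4\pi/\log 5=7.807\ldots$ $\square$

## 4. Comparison with the other proofs

A single application of (1) controls only the part of $E$ within distance about $r$ of $a$, whereas the components of $E$ may be arbitrarily far apart. Integrating in $r$ turns the spherical weight into a logarithm. After summing over the zeros, the equation $\sum_j\log|z-a_j|=0$ that defines $E$ bounds the total weight from below on all of $E$. No information about the shape, area or connectedness of the lemniscate is needed.

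The earlier proofs that reach the bound $\alpha_0n$ use considerably more.

- **Eremenko and Hayman** prove that an extremal polynomial exists. They deform it quasiconformally, using analytic dependence in the Beltrami equation and subharmonicity, until its lemniscate is connected. They then apply Crofton's formula and Pommerenke's perimeter estimate.

- **Fryntov and Nazarov** [FN, §8] give the shortest earlier argument I know. Their bound $2\pi(n-1+\sqrt n)$ is at most $5\pi n/2<8n$, so it also implies the Eremenko–Hayman theorem. The argument uses Stokes' formula for a form with singularities at the critical points, the identity $\iint_{|p|<1}|p'|^2\,dA=\pi n$ with Cauchy–Schwarz, and a rearrangement inequality for $\iint dA/|z-\zeta|$. It also quotes Pólya's theorem that a set of capacity $1$ has area at most $\pi$.

- **Danchenko** obtains the better constant $2\pi$ through estimates involving the rotation of secants and analytic capacity. (This description rests on the abstract of [Da] and my recollection of the method.)

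- **Tao and Zhang** prove much sharper results by long arguments. Both start from the extremal polynomial of Eremenko and Hayman.

The proof above uses the bound on the number of roots of a polynomial, stereographic projection, the area of a lune, and the inequality of the means for five numbers. It treats all degrees at once and relies on none of the results cited.
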